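# Anomalous Ohmic heating and energy transfer in randomly forced two-dimensional magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Dar, Verma and Eswaran measured the energy fluxes in a simulation of 2-D magnetohydrodynamic (MHD) turbulence driven by a random large-scale kinetic force. We prove flux laws for the nonlinear equations with such a force, in the limit of small magnetic diffusivity $\mu$ at any fixed viscosity. A seed field of arbitrary shape and amplitude $\sigma$ produces, with high probability, a total Ohmic heat at least of order $\min(1,\sigma^2/\mu)$. The heat therefore survives as the diffusivity and the seed both vanish, and the threshold $\sigma\sim\sqrt\mu$ is sharp. For bounded $\sigma^2/\mu$, this energy passes nonlocally from the large-scale velocity to the small-scale magnetic field, and the net exchange at small scales can only be from magnetic to kinetic. For small $\sigma^2/\mu$, the magnetic energy cascades forward, and its flux integrated over logarithmic wavenumber is half the heat, to leading order. No closure or scaling hypothesis is used.

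## I. Introduction

In MHD, energy moves between scales and also between the velocity and magnetic fields. Dar, Verma and Eswaran [1] separated these motions into six fluxes and computed them in a quasi-steady 2-D simulation. They found a net conversion of kinetic into magnetic energy, a forward magnetic cascade and an inverse kinetic cascade. The largest flux went from the large-scale velocity to the small-scale magnetic field, and a reverse flux returned energy to the velocity at small scales. They suggested a similar study starting from a weak seed field, which is the problem treated here.

Later simulations, such as those of Alexakis, Mininni and Pouquet [2], also showed nonlocal transfers. Aluie and Eyink [3] proved that the total energy cascade is local, provided the field increments obey suitable power laws. Bian and Aluie [4] argued, with numerical support, that the mean kinetic-to-magnetic conversion dies out within the inertial range. These works do not deduce from the equations that a flux is nonzero.

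In two dimensions, Zeldovich's theorem [5] forces the magnetic field to decay eventually. When the Lorentz force is neglected, the magnetic potential is a passive scalar, to which Batchelor's theory [6] applies. Cattaneo and Vainshtein [7] observed that the Lorentz force matters already for large-scale fields of order $\sqrt\mu$.

The closest rigorous results concern scalars. Bedrossian, Blumenthal and Punshon-Smith [8] proved Lagrangian chaos and a cumulative Batchelor law for a passive scalar in a stochastic Navier–Stokes flow. Cooperman and Rowan [9] proved chaos and mixing with finitely many forced modes. Agresti, Cooperman and Flynn [10] recently obtained mixing for a buoyant scalar weakly coupled to a hyperviscous fluid. The Lorentz force is a more singular coupling, since it is quadratic in the gradient of the scalar, and mixing amplifies that gradient.

In this paper we keep the Lorentz force and ordinary viscosity, and obtain lower bounds on the heat and the fluxes that are uniform in $\mu$. To our knowledge they are the first such bounds for nonlinear MHD under finite-mode white-noise forcing. The key observation is that the Ohmic heat itself controls the Lorentz force. If little heat were produced, the flow would stretch the field as a Navier–Stokes flow does, and this would contradict Zeldovich's identity.

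Section II defines the fluxes. Section III develops the comparison with Navier–Stokes flows. Section IV contains the results on the heat, the fluxes and the shell-to-shell transfers, and Section V discusses them.

## II. Formalism and Definitions

On the torus $(\mathbb R/2\pi\mathbb Z)^2$ we consider divergence-free, mean-zero fields obeying

$$du+(u\cdot\nabla u-b\cdot\nabla b+\nabla p-\nu\Delta u)\,dt=d\xi,\qquad \partial_tb+u\cdot\nabla b=b\cdot\nabla u+\mu\Delta b,\tag{1}$$

with $\nu>0$ and $0<\mu\le1$. The force is

$$\xi=\sum_{k\in F}c_k\,\nabla^\perp\Delta^{-1}e_k\,W^k .$$

Here $e_k$ are the real Fourier modes, $c_k\neq0$, and $W^k$ are independent Brownian motions. The set $F=-F\subset\mathbb Z^2\setminus\{0\}$ is finite, generates $\mathbb Z^2$, and contains vectors of two different lengths. The annulus $4<|k|<5$ forced in [1] qualifies, since it contains $(4,1),(4,2),(1,4),(2,4)$.

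Write $b=\nabla^\perp a$, so that $\partial_ta+u\cdot\nabla a=\mu\Delta a$. The initial data are smooth and deterministic, and the solution is then global and smooth in space [11]. We set

$$a(0)=\sigma A,\qquad \|A\|_\infty=1,\qquad \rho=\sigma^2/\mu,$$

where the mean-zero shape $A$ is arbitrary and $\sigma>0$.

Norms use the normalized measure, and $\|\cdot\|$ is the $L^2$ norm. Thus $\|f\|\le\|f\|_4$, and $\|f\|\le\|\nabla f\|$ for mean-zero $f$. The positive constants $C,c,\gamma$ may change from line to line. They depend on $\nu$, the forcing, $\|\nabla u(0)\|$ and $A$, but **never on $\mu$ or $\sigma$**.

Let $f^<$ and $f^>$ be the parts of $f$ with $|k|\le K$ and $|k|>K$. The five fluxes of [1] that involve the magnetic field are

$$\Pi^{u<}_{b<}=\langle b^<,b\cdot\nabla u^<\rangle,\qquad \Pi^{u<}_{b>}=\langle b^>,b\cdot\nabla u^<\rangle,\qquad \Pi^{u>}_{b>}=\langle b^>,b\cdot\nabla u^>\rangle,$$

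$$\Pi^{b<}_{u>}=\langle u^>,b\cdot\nabla b^<\rangle,\qquad \Pi^{b<}_{b>}=-\langle b^>,u\cdot\nabla b^<\rangle .$$

The upper index is the giver and the lower index the receiver. Since the field is transient, we integrate over its whole life and write $\overline\Pi=\mathbb E\int_0^\infty\Pi\,dt$. The Ohmic heat is

$$H(t)=\mu\int_0^t\|\nabla b\|^2\,ds,\qquad H=H(\infty).$$

Three standard facts will be needed. First, $\|a\|_\infty\le\sigma$, and $\frac d{dt}\|a\|^2=-2\mu\|b\|^2\le-2\mu\|a\|^2$. This gives Zeldovich's identity

$$M:=\int_0^\infty\|b\|^2dt=\tfrac12\|A\|^2\rho\quad\text{almost surely}.\tag{2}$$

Second, $\|b\|_4^4=-\langle a,\nabla\cdot(|\nabla a|^2\nabla a)\rangle\le3\sigma\|b\|_4^2\|\nabla b\|$, so

$$\int_0^t\|b\|_4^4\,ds\le9\rho\,H(t).\tag{3}$$

Third, with $\mathcal E=\|u\|^2+\|b\|^2$ and $\varepsilon=\mathbb E\|\xi(1)\|^2$,

$$d\mathcal E=(\varepsilon-2\nu\|\nabla u\|^2-2\mu\|\nabla b\|^2)\,dt+2\langle u,d\xi\rangle .\tag{4}$$

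The martingale has quadratic variation at most $4\varepsilon\int\|\nabla u\|^2$. The exponential supermartingale therefore yields

$$\mathbb E\exp\Big(\lambda\nu\int_0^t\|\nabla u\|^2\Big)\le e^{\lambda(\mathcal E(0)+\varepsilon t)},\qquad 0\le\lambda\le\frac{\nu}{2\varepsilon}.\tag{5}$$

The same estimates hold conditionally after a stopping time.

## III. Details of the Method

### A. The reference flow

Given a time $s$, let $v$ solve the Navier–Stokes equation with the same noise and with $v(s)=u(s)$. Let $\zeta$ be its vorticity and put $|v|_*=C_*\|\zeta\|_{H^{5/4}}$. We choose $C_*$ so that

$$\|\nabla v\|_\infty+\|\nabla^2v\|_{8/3}+\sum_q|q|^{9/8}|\hat v(q)|\le|v|_* .$$

Define

$$\Lambda(s,t)=\int_s^t|v|_*,\qquad \Gamma(s,t)=e^{\Lambda(s,t)}\Big(1+t-s+\int_s^t\|\nabla\zeta\|^2\Big).$$

The difference $w=u-v$ satisfies

$$\partial_tw+u\cdot\nabla w+w\cdot\nabla v+\nabla p'=b\cdot\nabla b+\nu\Delta w,\qquad w(s)=0 .\tag{6}$$

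Pair (6) with $w$ and the induction equation with $b$. The exchange terms cancel in the sum, leaving $\langle b,b\cdot\nabla v\rangle-\langle w,w\cdot\nabla v\rangle$. Gronwall's lemma gives

$$\|w(t)\|^2+\|b(t)\|^2+2\int_s^t\big(\nu\|\nabla w\|^2+\mu\|\nabla b\|^2\big)\le e^{2\Lambda(s,t)}\|b(s)\|^2 .\tag{7}$$

Using (6) alone, with $|\langle w,b\cdot\nabla b\rangle|\le\|\nabla w\|\|b\|_4^2$, gives

$$\nu^2\int_s^t\|\nabla w\|^2\le e^{2\Lambda(s,t)}\int_s^t\|b\|_4^4 .\tag{8}$$

**Lemma 1.** For each $\beta>0$ there is $c_\beta$, independent of $R$, such that $\|\nabla v(0)\|\le R$ implies $\mathbb E\,\Gamma(0,t)^\beta\le C_{\beta,R}\,e^{c_\beta t}$.

*Proof.* Let $z$ solve the linear part of the vorticity equation, noise included, with $z(0)=0$. It has finitely many modes. Use Duhamel's formula for $\zeta-z$, together with

$$\|e^{\nu t\Delta}f\|_{H^{3/2}}\le Ct^{-3/4}e^{-\nu t/2}\|f\|,\qquad \|v\cdot\nabla\zeta\|\le C\|\nabla\zeta\|^2 .$$

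With $J=\int_0^t(\|\nabla\zeta\|^2+\|\nabla z\|^2)$, this gives $\int_0^t\|\zeta\|_{H^{3/2}}\le C(R+t+J)$. By interpolation, $|v|_*\le\delta\|\zeta\|_{H^{3/2}}+\delta\|\nabla\zeta\|^2+C_\delta$ for every $\delta>0$. Hence

$$\log\Gamma(0,t)\le C\delta(R+J)+C_\delta(1+t).$$

The proof of (5), applied to $\|\zeta\|^2$ and $\|z\|^2$, gives $\mathbb Ee^{\lambda J}\le e^{C(R^2+t)}$ for a small fixed $\lambda$. Take $C\delta\beta\le\lambda$. ∎

Let $\Phi_{s,t}$ be the flow map of $v$. We use two results of Cooperman and Rowan [9, Sec. 2 and Theorem 1.1], valid for every $\nu>0$ and our class of forces.

* **Chaos.** The projective process, made of $v(t)\in H^5$, the position $\Phi_{0,t}(x)$ and the direction of $D\Phi_{0,t}(x)e$, has a unique stationary probability measure. The top Lyapunov exponent $\lambda_1$ of $D\Phi$ is positive.
* **Mixing.** If $\partial_t\varphi+v\cdot\nabla\varphi=0$ with deterministic mean-zero data, then

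$$\mathbb E\|\varphi(t)\|_{H^{-1}}^2\le C(1+\|v(0)\|_{H^1})\,e^{-ct}\|\varphi(0)\|^2 .\tag{9}$$

**Lemma 2.** For all $R$ and $Q$ there are $T$ and $L$ such that

$$\mathbb E\big[\,|D\Phi_{0,T}(x)e|^2\,\mathbf 1\{\Lambda(0,T)\le L\}\big]\ge Q$$

whenever $\|\nabla v(0)\|\le R$ and $|e|=1$.

*Proof.* The quantity $\log|D\Phi_{0,T}e|$ is the time integral of $e_t\cdot(\nabla v)(x_t)e_t$ along the projective process. By uniqueness and the Furstenberg–Khasminskii formula, the stationary mean of this observable is $\lambda_1$.

Take any $T_n\to\infty$ and any sequence of admissible initial states. The standard smoothing bound $\sup_{t\ge1}\mathbb E\|v(t)\|_{H^6}^2\le C_R$ (see [9, Sec. 2.2]) makes the time-averaged laws on $[1,T_n]$ tight, and the observable uniformly integrable. Every limit of these laws is stationary, by the Krylov–Bogolyubov argument. Lemma 1 bounds the contribution of $[0,1]$. Thus $T^{-1}\mathbb E\log|D\Phi_{0,T}e|\to\lambda_1$ uniformly over the admissible states.

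By Jensen's inequality, $\mathbb E|D\Phi_{0,T}e|^2\ge Q+1$ for a large $T$. The event $\Lambda>L$ contributes at most $e^{-L}\mathbb Ee^{3\Lambda}$, which is below $1$ for large $L$. ∎

The next lemma passes this stretching on to the actual magnetic field.

**Lemma 3.** On the event $\Lambda(s,s+T)\le L$,

$$\|D\Phi_{s,s+T}\,b(s)\|^2\le\|b(s+T)\|^2+C_L\int_s^{s+T}\big(\mu\|\nabla b\|^2+\|b\|_4^4\big).$$

*Proof.* Put $G(t,x)=D\Phi_{t,s+T}(x)^{\mathsf T}D\Phi_{t,s+T}(x)$. With $(\nabla v)_{ij}=\partial_jv_i$, it solves

$$(\partial_t+v\cdot\nabla)G+(\nabla v)^{\mathsf T}G+G\,\nabla v=0,\qquad G(s+T)=\mathrm{Id}.$$

Gronwall's lemma, applied to this equation and its gradient, gives $\|G\|_\infty+\|\nabla G\|_{8/3}\le C_L$. When we differentiate $\langle b,Gb\rangle$, all the terms containing $v$ cancel:

$$\frac d{dt}\langle b,Gb\rangle=\langle b,(w\cdot\nabla G)b\rangle+2\langle Gb,b\cdot\nabla w\rangle-2\mu\langle\nabla(Gb),\nabla b\rangle .$$

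By Hölder's inequality and $H^1\subset L^8$, the right side is at most $C_L(\|\nabla w\|\|b\|_4^2+\mu\|\nabla b\|^2)$ in modulus. Integrate over $[s,s+T]$ and use (8). ∎

### B. Restarting the reference flow

The flows $u$ and $v$ may separate in time, so $v$ must be restarted. We do this at random times, in order that sums over restarts become time integrals. Fix $\kappa=2c_6+2$, with $c_6$ from Lemma 1, and then fix $R$ with

$$R^2\ge\max\big(\|\nabla u(0)\|^2,\ 2\varepsilon/\nu,\ 2\varepsilon\kappa/\nu^2\big).$$

Put $g(t)=\mathbf 1\{\|\nabla u(t)\|\le R\}$, and take a Poisson clock of rate $\kappa$, independent of $\xi$. Let $\tau_0=0$, and let $\tau_1<\tau_2<\cdots$ be the rings at which $g=1$. For every predictable $f\ge0$,

$$\mathbb E\sum_{n\ge1}f(\tau_n)=\kappa\,\mathbb E\int_0^\infty gf\,dt .\tag{10}$$

Write $X_n=\|b(\tau_n)\|^2$ and $D_n=\tau_{n+1}-\tau_n$. Let $\int_n$ denote integration over the cycle $[\tau_n,\tau_{n+1})$, and $\mathbb E_n$ the conditional expectation at $\tau_n$.

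* A cycle is *weak* if $X_n\le1$. On it we restart $v$ at $\tau_n$ and set $\Gamma_n=\Gamma(\tau_n,\tau_{n+1})$.
* A cycle is *strong* if $X_n>1$. On it we set $v=0$ and $w=u$.

**Lemma 4.** In a weak cycle, $\mathbb E_n\Gamma_n^3\le C$. In a strong cycle,

$$\mathbb E_n\Big[D_n+\int_n\big(\|\nabla u\|^2+\mu\|\nabla b\|^2\big)\Big]\le CX_n,\qquad \mathbb E_n\int_n\mathcal E\|\nabla u\|^2\le C\Big(X_n^2+\mathbb E_n\int_n\|b\|^2\Big).\tag{11}$$

*Proof.* We have $1-g\le R^{-2}\|\nabla u\|^2$. In a weak cycle, (5) with $\lambda=\kappa/(\nu R^2)$ gives

$$\mathbb P(D_n>j\mid\mathcal F_{\tau_n})=\mathbb E_n\exp\Big(-\kappa\int_{\tau_n}^{\tau_n+j}g\Big)\le e^{-\kappa j}e^{\lambda(R^2+1+\varepsilon j)}\le Ce^{-\kappa j/2}.$$

By Cauchy–Schwarz and Lemma 1, $\mathbb E_n\Gamma_n^3\le C\sum_je^{c_6j/2-\kappa j/4}\le C$.

In any cycle $\mathbb E_n\int_ng\le1/\kappa$, so $\varepsilon\mathbb E_nD_n\le\varepsilon/\kappa+\nu\mathbb E_n\int_n\|\nabla u\|^2$. Inserting this in (4) gives

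$$\mathbb E_n\int_n\big(\nu\|\nabla u\|^2+2\mu\|\nabla b\|^2\big)\le R^2+X_n+\varepsilon/\kappa .$$

To justify the absorption, first stop at $\tau_{n+1}\wedge(\tau_n+t)$ and then let $t\to\infty$. This proves the first bound in (11).

Itô's formula for $\mathcal E^2$ gives $4\nu\mathbb E_n\int_n\mathcal E\|\nabla u\|^2\le(R^2+X_n)^2+6\varepsilon\mathbb E_n\int_n\mathcal E$. Since $\mathcal E\le\|\nabla u\|^2+\|b\|^2$, the second bound follows. ∎

Now $X_0\le C\mu\rho$, so (2) and (10) give $\sum_n\mathbb EX_n\le X_0+\kappa M\le C\rho$. Using (7) in weak cycles and (11) in strong ones, we obtain

$$\sum_n\mathbb EX_n+\mathbb EH+\mathbb E\int_0^\infty\|\nabla w\|^2+\mathbb E\int_0^\infty|v|_*\|b\|^2\le C\rho .\tag{12}$$

Then (3) and (10) give

$$\sum_n\mathbb EX_n^2+\mathbb E\int_0^\infty\|b\|_4^4\le C\rho^2 .\tag{13}$$

In particular, $\langle b,b\cdot\nabla m(D)u\rangle$ is absolutely integrable in time and probability for every bounded Fourier multiplier $m$.

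### C. Two commutator estimates

For $N\ge2$, let $m_N(k)=\min(1,\log|k|/\log N)$, and let $\mathcal L=\log|D|$. Estimate (15) below is of the type proved by Seeger, Smart and Street and used for mixing by Léger [12]. We include a proof for the exponents needed here.

**Lemma 5.** If $f$ is divergence-free and $h$ has mean zero, then

$$|\langle m_N(D)h,f\cdot\nabla h\rangle|\le\frac{C}{\log N}\|\nabla f\|\,\|h\|\,\|\nabla h\|,\tag{14}$$

$$|\langle\mathcal Lh,f\cdot\nabla h\rangle|\le C\|\nabla f\|\,\|h\|_4^2 .\tag{15}$$

*Proof.* For a triad $k+p+q=0$, put $r=\min(|k|,|p|)$. Since $p\cdot\hat f(q)=-k\cdot\hat f(q)$, we have

$$|p\cdot\hat f(q)|\le r|\hat f(q)|,\qquad \big|\log(|k|/|p|)\big|\le|q|/r .\tag{16}$$

After symmetrization in $k$ and $p$, the form in (14) is

$$\tfrac12\sum\big(m_N(k)-m_N(p)\big)\,i\big(p\cdot\hat f(q)\big)\,\hat h(k)\cdot\hat h(p).$$

By (16) it is at most $\|\nabla f\|\|h^\sharp\|_4^2/\log N$, where $h^\sharp$ has Fourier coefficients $|\hat h(k)|$. Ladyzhenskaya's inequality gives (14).

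For (15), decompose $h=\sum h_j$ into smooth blocks with $2^{j-1}\le|k|\le2^{j+1}$. The form equals $\frac12\sum_{j,l}B_{jl}$, where

$$B_{jl}=B_{lj}=\langle\mathcal Lh_j,f\cdot\nabla h_l\rangle-\langle h_j,f\cdot\nabla\mathcal Lh_l\rangle .$$

Take $l\le j$, and replace $\mathcal L$ by $\mathcal L-j\log2$, which leaves $B_{jl}$ unchanged. Let $\mathcal M$ be the maximal operator.

If $l\le j-3$, only the frequencies of $f$ of order $2^j$ contribute. That part of $f$ is bounded pointwise by $C2^{-j}\mathcal M\nabla f$. Hence

$$|B_{jl}|\le C(1+j-l)2^{l-j}\int(\mathcal M\nabla f)(\mathcal Mh_j)(\mathcal Mh_l).$$

If $l\ge j-2$, the operator acts on both blocks as convolution with $\chi_j=4^j\chi(2^j\cdot)$, for a fixed Schwartz function $\chi$. Then

$$B_{jl}=\iint\chi_j(x-y)\,h_j(x)\cdot\big[(f(y)-f(x))\cdot\nabla h_l(y)\big].$$

The inequality $|f(x)-f(y)|\le C|x-y|(\mathcal M\nabla f(x)+\mathcal M\nabla f(y))$ bounds this by $C\int(\mathcal M\nabla f)(\mathcal M^2h_j)(\mathcal M^2h_l)$.

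Summing over $j$ and $l$ gives at most $C\int(\mathcal M\nabla f)\sum_j(\mathcal M^2h_j)^2$. The Fefferman–Stein and Littlewood–Paley inequalities [13] now give (15). ∎

## IV. Results

### A. Generation of Ohmic heat

**Theorem 1.** For all $\sigma>0$, $0<\mu\le1$ and $0<\delta\le1$,

$$\mathbb P\big(H<\delta\min(1,\rho)\big)\le C\big(\sqrt\delta+\mu\big),\qquad \mathbb EH\le C\rho .\tag{17}$$

Almost surely, the net transfer from kinetic to magnetic energy is

$$\int_0^\infty\langle b,b\cdot\nabla u\rangle\,dt=H-\tfrac12\sigma^2\|\nabla A\|^2,\tag{18}$$

and the heat released at wavenumbers $|k|\le K$ is at most $K^2\sigma^2/2$.

For small $\mu$ it follows that $\mathbb EH\ge c\min(1,\rho)$. As $\mu\to0$, the mean heat therefore tends to zero if and only if $\sigma^2/\mu\to0$.

*Proof.* The upper bound is contained in (12). The magnetic energy balance has absolutely integrable terms, so $\|b(t)\|^2$ has a limit, which is zero by (2). This proves (18). The heat below $K$ is at most $\mu K^2M\le K^2\sigma^2/2$.

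For the lower bound, put $h=\delta\min(1,\rho)$ and $\theta=\inf\{t:H(t)\ge h\}$. Define

$$M_\theta=\mathbb E\int_0^\theta\|b\|^2,\qquad M^g_\theta=\mathbb E\int_0^\theta g\|b\|^2 .$$

Both are finite by (2). By (3), $\int_0^\theta\|b\|_4^4\le9\rho h$ on every path.

*Step 1: the times of moderate velocity carry a fixed share of the magnetic energy.* In a weak cycle, (7) gives $\int_n\|b\|^2\le X_n\Gamma_n^2$. In a strong cycle, use $\|b\|^2\le1+\|b\|_4^4$ and $\mathbb E_nD_n\le CX_n$. Sum over the cycles with $\tau_n\le\theta$ and apply (10):

$$M_\theta\le C_1\big(X_0+M^g_\theta\big)+9\rho h .\tag{19}$$

*Step 2: the energy present at those times is stretched.* Take $T$ and $L$ from Lemma 2 with $Q=2C_1$. For each deterministic $s$, start a reference flow at $s$ and consider

$$Y_s=g(s)\,\mathbf 1\{s<\theta\}\,\mathbf 1\{\Lambda(s,s+T)\le L\}\,\|D\Phi_{s,s+T}\,b(s)\|^2 .$$

Condition on the past at time $s$ and apply Lemma 2 at each point $x$. This gives $\mathbb E\int_0^\infty Y_s\,ds\ge2C_1M^g_\theta$.

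If $s+T\le\theta$, bound $Y_s$ by Lemma 3. Otherwise use $Y_s\le e^{2L}\|b(s)\|^2\,\mathbf 1\{\theta-T<s<\theta\}$. By Cauchy–Schwarz, the integral of $\|b\|^2$ over this last interval is at most $(9T\rho h)^{1/2}$. Therefore

$$2C_1M^g_\theta\le M_\theta+C_LT(1+9\rho)h+e^{2L}(9T\rho h)^{1/2}.\tag{20}$$

*Step 3.* Combining (19) and (20),

$$M_\theta\le C\big(X_0+(1+\rho)h+(\rho h)^{1/2}\big)\le C\rho\,(\mu+\sqrt\delta).$$

On the event $H<h$ we have $\theta=\infty$. Hence (2) gives $M_\theta\ge\frac12\|A\|^2\rho\,\mathbb P(H<h)$, which proves (17). ∎

### B. Flux studies

From now on $\rho\le\rho_0$ and $\mu\le1/\rho_0$, where $\rho_0\ge1$ is arbitrary and the constants may depend on it. For small $\mu$, Theorem 1 gives $c\rho\le\mathbb EH\le C\rho$. We first show that little magnetic energy stays at large scales.

**Lemma 6.** $\displaystyle\mathbb E\int_0^\infty\|a\|^2\big(1+\|\nabla u\|^2\big)\,dt\le C\mu^\gamma\rho$.

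*Proof.* Let $I=\mathbb E\int_0^\infty\|a\|^2$, which is at most $M$. Since $\|a\|^2$ decreases, Itô's formula for $\|a\|^2\mathcal E$ gives

$$2\nu\,\mathbb E\int_0^\infty\|a\|^2\|\nabla u\|^2\le C\sigma^2+\varepsilon I .\tag{21}$$

It is therefore enough to bound $I$. By (21) and the choice of $R$, we have $I\le2\mathbb E\int_0^\infty g\|a\|^2+C\sigma^2$.

Start a reference flow at time $s$, and let it transport $\varphi$ from $\varphi(s)=a(s)$. Then $|\varphi|\le\sigma$ and $\|\nabla\varphi\|\le e^\Lambda\|b(s)\|$. By (7),

$$\Big|\frac d{dt}\langle a,\varphi\rangle\Big|=\big|\langle w\cdot\nabla a,\varphi\rangle+\mu\langle\nabla a,\nabla\varphi\rangle\big|\le(\sigma+\mu)e^{2\Lambda}\|b(s)\|^2 .$$

Since $\sigma+\mu\le C\sqrt\mu$, it follows that for any $T\ge0$,

$$\|a(s)\|^2\le C\|b(s+T)\|\,\|\varphi(s+T)\|_{H^{-1}}+C\sqrt\mu\,\Gamma(s,s+T)^2\|b(s)\|^2 .$$

Multiply by $g(s)$, integrate in $s$, and use (9) and Lemma 1:

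$$I\le C(e^{-cT}MI)^{1/2}+C\sqrt\mu\,e^{c_2T}M+C\sigma^2 .$$

Thus $I\le C(e^{-cT}+\sqrt\mu\,e^{c_2T}+\mu)\rho$. Choose $T$ so that $e^{-(c+c_2)T}=\sqrt\mu$. ∎

Denote the logarithmic average over cutoffs by $[f]_N=(\log N)^{-1}\int_1^Nf(K)\,dK/K$.

**Theorem 2.** For $K\ge1$ and $N\ge2$,

$$\mathbb E\int_0^\infty\big(|\Pi^{u<}_{b<}|+|\Pi^{b<}_{u>}|+|\Pi^{b<}_{b>}|\big)(K)\,dt\le CK^3\mu^\gamma\rho,\tag{22}$$

$$\big[\overline\Pi{}^{\,u>}_{b>}\big]_N\le C\rho\Big(\frac1{\log N}+N^3\mu^\gamma\Big),\tag{23}$$

$$\big[\overline\Pi{}^{\,u<}_{b>}\big]_N\ge\mathbb EH-C\rho\Big(\frac1{\log N}+N^3\mu^\gamma\Big).\tag{24}$$

If $N\to\infty$ with $N\le\mu^{-\gamma/6}$, all the errors are $o(\mathbb EH)$.

*Proof.* After an integration by parts where needed, each flux in (22) is at most

$$\|u\|\,\|b\|\,\|\nabla b^<\|_\infty\le CK^3\|\nabla u\|\,\|b\|\,\|a\| .$$

Cauchy–Schwarz, (2) and Lemma 6 give (22).

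Write $m=m_N(D)$, so that $[u^>]_N=mu$. We claim that

$$\mathbb E\int_0^\infty\langle b,b\cdot\nabla mu\rangle\,dt\le\frac{C\rho}{\log N}.\tag{25}$$

We will use $m_N(k)\le C|k|^{1/8}/\log N$.

*Weak cycles.* The part of (25) due to $v$ is at most $(\log N)^{-1}C\int_n|v|_*\|b\|^2$. For the part due to $w$, pair (6) with $mw$:

$$\langle b,b\cdot\nabla mw\rangle=-\frac12\frac d{dt}\langle mw,w\rangle-\nu\langle m\nabla w,\nabla w\rangle-\langle mw,\,u\cdot\nabla w+w\cdot\nabla v\rangle .$$

The first two terms have nonpositive integrals over the cycle, because $w(\tau_n)=0$ and $m\ge0$. For the last term use (14), together with

$$\|mw\|_4\le\frac{C\|\nabla w\|}{\log N},\qquad \|\nabla v\|_4\le C\|\nabla\zeta\|,\qquad \|\nabla u\|\le\|\nabla\zeta\|+\|\nabla w\| .$$

By (7) and $X_n\le1$, the whole cycle contributes at most

$$\frac C{\log N}\int_n\Big(|v|_*\|b\|^2+\|w\|\|\nabla w\|\big(\|\nabla\zeta\|+\|\nabla w\|\big)\Big)\le\frac{CX_n\Gamma_n^3}{\log N}.$$

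*Strong cycles.* Apply Itô's formula to $\langle mu,u\rangle$, and drop the final value and the viscous term, both of which have a favourable sign. The initial value is at most $CR^2/\log N$, and the Itô correction is at most $C/\log N$ per unit time. By (14) and (11),

$$\mathbb E_n\int_n\langle b,b\cdot\nabla mu\rangle\le\frac C{\log N}\,\mathbb E_n\Big[1+D_n+\int_n\|u\|\|\nabla u\|^2\Big]\le\frac C{\log N}\Big(X_n^2+\mathbb E_n\int_n\|b\|^2\Big).$$

Summing over all cycles with Lemma 4, (2), (12) and (13) proves (25).

Finally,

$$\Pi^{u>}_{b>}=\langle b,b\cdot\nabla u^>\rangle+\Pi^{b<}_{u>},\qquad \Pi^{u<}_{b>}=\langle b,b\cdot\nabla u\rangle-\langle b,b\cdot\nabla u^>\rangle-\Pi^{u<}_{b<}.$$

These identities, with (18), (22) and (25), give (23) and (24). ∎

### C. Shell-to-shell energy transfer studies

The transfer in (24) is nonlocal. Indeed, the energy that the $u$-sphere of radius $K$ gives to the magnetic modes below any $K'$ is at most $\|u\|\|b\|\|\nabla b^{<K'}\|_\infty$. The proof of (22) bounds its integral by $CK'^3\mu^\gamma\rho$. Taking $N=\mu^{-\gamma/12}$ and $K'=N^2$, we obtain for small $\mu$

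$$\Big[\mathbb E\int_0^\infty\langle b^{>N^2},\,b\cdot\nabla u^{<K}\rangle\,dt\Big]_N\ge\Big(1-\frac C{\log(1/\mu)}\Big)\mathbb EH .\tag{26}$$

The givers lie below $N$ and the receivers above $N^2$.

We turn to the transfers among magnetic modes. Weighting each by the logarithm of the ratio of receiving to giving wavenumber produces

$$\mathcal S=\int_1^\infty\Pi^{b<}_{b>}(K)\,\frac{dK}K=-\langle\mathcal Lb,u\cdot\nabla b\rangle .$$

A positive value means a net forward cascade. For a wave in a uniform strain, the amplitude of $a$ is constant, so the magnetic energy is proportional to $|k|^2$. Then $\mathcal S$ is half the rate at which the wave gains energy. The following theorem extends this relation to (1).

**Theorem 3.**

$$\Big|\,\mathbb E\int_0^\infty\mathcal S\,dt-\tfrac12\,\mathbb EH\Big|\le C\big(\sqrt\rho+\mu^\gamma\big)\rho .$$

Consequently there are $\rho_*,\mu_*>0$ such that $\mathbb E\int_0^\infty\mathcal S\,dt\ge\frac14\mathbb EH\ge c\rho$ for all $\rho\le\rho_*$ and $\mu\le\mu_*$.

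*Proof.* For divergence-free $f$, put

$$B(f)=-\langle\mathcal Lb,f\cdot\nabla b\rangle-\tfrac12\langle b,b\cdot\nabla f\rangle .$$

By (18), it suffices to bound the integral of $B(u)=B(v)+B(w)$. From (15), (12) and (13),

$$\mathbb E\int_0^\infty|B(w)|\le C\,\mathbb E\int_0^\infty\|\nabla w\|\|b\|_4^2\le C\rho^{3/2}.$$

For $B(v)$ we use a cancellation. In two dimensions,

$$\langle b,b\cdot\nabla v\rangle=\langle\Delta a,v\cdot\nabla a\rangle,\qquad \hat b(k)\cdot\hat b(p)=-(k\cdot p)\,\hat a(k)\hat a(p).$$

Symmetrizing in $k$ and $p$, and writing $y=\log(|k|/|p|)$, we find

$$B(v)=-\frac12\sum_{k+p+q=0}\Theta\; i\big(p\cdot\hat v(q)\big)\,\hat a(k)\hat a(p),$$

where

$$\Theta=-(k\cdot p)\,y-\tfrac12\big(|k|^2-|p|^2\big)=|k||p|\,(y\cosh y-\sinh y)-\tfrac12|q|^2y .$$

Recall $r$ and (16). If $|q|\le r$, the second form gives $|\Theta|\le C|k||p|(|q|/r)^3$. If $|q|>r$, the first form gives $|\Theta|\le2|k||p||q|/r$. In both cases,

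$$|\Theta|\,|p\cdot\hat v(q)|\le C|q|^{9/8}|\hat v(q)|\,|k||p|\,r^{-1/8}.$$

Cauchy–Schwarz and interpolation then yield

$$|B(v)|\le C|v|_*\|a\|_{H^{7/8}}\|b\|\le C|v|_*\|a\|^{1/8}\|b\|^{15/8}.$$

By (7), a weak cycle contributes at most $C\Gamma_n^3\|a(\tau_n)\|^{1/8}X_n^{15/16}$. In a strong cycle $v=0$. Lemma 4, Hölder's inequality, (10), (12) and Lemma 6 give

$$\mathbb E\int_0^\infty|B(v)|\le C\Big(\sum_n\mathbb E\|a(\tau_n)\|^2\Big)^{1/16}\Big(\sum_n\mathbb EX_n\Big)^{15/16}\le C\mu^\gamma\rho .$$

This proves the estimate. The last statement follows from it and Theorem 1, with $\rho_0=1$. ∎

## V. Discussion

We have studied the transfer of energy to a seed magnetic field in randomly forced 2-D MHD, as $\mu\to0$ at fixed $\nu$. The conclusions are as follows.

1) The net transfer is from kinetic to magnetic energy. For $\sqrt\mu\le\sigma\ll1$ it stays bounded below, with high probability, although the initial magnetic energy tends to zero. All but a vanishing amount of the heat is released beyond any wavenumber $K\ll1/\sigma$. The threshold $\sqrt\mu$ is sharp, and has the same scaling as the field identified in [7].

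2) For bounded $\sigma^2/\mu$, the flux $\Pi^{u<}_{b>}$ supplies at least the whole heat, after logarithmic averaging over the cutoff. This was the largest flux in [1]. By (26) it crosses an unbounded ratio of wavenumbers. There is no conflict with the locality theorem of [3], because the magnetic scales here lie below the viscous cutoff.

3) In the same regime, the averaged flux $\Pi^{u>}_{b>}$ is nonpositive in the limit. Any surviving exchange at small scales thus has the reverse direction seen in [1]. The three fluxes involving the large-scale magnetic field vanish. In this respect a seed field differs from the magnetically dominated state of [1].

4) For small fixed $\sigma^2/\mu$, the magnetic cascade is forward, with a strength bounded below uniformly in $\mu$. Theorem 3 gives its coefficient $\frac12$, and (22) shows that it is carried at wavenumbers that diverge as $\mu\to0$.

The results have definite limits. The constants depend on $\nu$, so they do not cover the regime $\nu=\mu\to0$ towards which the simulation of [1] was aimed, and we have omitted its hyperdiffusion. The theorems concern totals over the life of the field, not rates in a steady state. We have not shown that the reverse flux is strictly nonzero, and we have not determined the sign of the kinetic-to-kinetic flux.

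## References

[1] G. Dar, M. K. Verma and V. Eswaran, *Energy transfer in two-dimensional magnetohydrodynamic turbulence*, arXiv:chao-dyn/9810032.

[2] A. Alexakis, P. D. Mininni and A. Pouquet, Phys. Rev. E **72**, 046301 (2005).

[3] H. Aluie and G. L. Eyink, Phys. Rev. Lett. **104**, 081101 (2010).

[4] X. Bian and H. Aluie, Phys. Rev. Lett. **122**, 135101 (2019).

[5] Ya. B. Zeldovich, Sov. Phys. JETP **4**, 460 (1957).

[6] G. K. Batchelor, J. Fluid Mech. **5**, 113 (1959).

[7] F. Cattaneo and S. I. Vainshtein, Astrophys. J. **376**, L21 (1991).

[8] J. Bedrossian, A. Blumenthal and S. Punshon-Smith, J. Eur. Math. Soc. **24**, 1893 (2022); Comm. Pure Appl. Math. **75**, 1237 (2022).

[9] W. Cooperman and K. Rowan, *Exponential scalar mixing for the 2D Navier–Stokes equations with degenerate stochastic forcing*, arXiv:2408.02459.

[10] A. Agresti, W. Cooperman and P. Flynn, *Stability of negative-regularity mixing and applications to stochastic fluids*, arXiv:2611.03519.

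[11] M. Sermange and R. Temam, Comm. Pure Appl. Math. **36**, 635 (1983); V. Barbu and G. Da Prato, Appl. Math. Optim. **56**, 145 (2007).

[12] A. Seeger, C. K. Smart and B. Street, Mem. Amer. Math. Soc. **257**, no. 1231 (2019); F. Léger, Math. Models Methods Appl. Sci. **28**, 829 (2018).

[13] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993).
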